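\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\font\cyr=wncyr10
\newcommand{\Sha}{\hbox{\cyr X}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\I}{{\mathbb I}}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\bT}{{\mathbf T}}
\newcommand{\CK}{{\mathcal K}}
\newcommand{\CL}{{\mathcal L}}
\renewcommand{\O}{{\mathcal O}}
\newcommand{\gra}{{\mathfrak a}}
\newcommand{\grm}{{\mathfrak m}}
\newcommand{\grn}{{\mathfrak n}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Sel}{\mathrm{Sel}}
\newcommand{\Fitt}{\mathrm{Fitt}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\rank}{\mathrm{rank}}
\newcommand{\res}{\mathrm{res}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\SL}{\mathrm{SL}}

\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{prop}[subsubsection]{Proposition}
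\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\theoremstyle{definition}
\newtheorem{rmk}[subsubsection]{Remark}

\title[Skinner's converse theorem by Weierstrass division]{Skinner's converse theorem\\ by Weierstrass division}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f$ be a weight two newform of trivial character, $V$ its $p$-adic Galois representation, and $K$ an imaginary quadratic field. We give a short proof of Skinner's theorem that, for suitable ordinary $p$,
$$
\dim H^1_f(K,V)=1\implies \ord_{s=1}L(f,K,s)=1.
$$
No hypothesis on the restriction map at $p$ is needed. We raise the level of $f$ modulo $p^n$ at a single prime. Weierstrass division over a Hecke algebra then carries the Skinner--Urban divisibility for forms of sign $+1$ to the resulting eigenform modulo $p^n$, which need not lift to characteristic zero.
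\end{abstract}
\maketitle

\section{Introduction}

Fix a newform $f\in S_2(\Gamma_0(N))$ with Hecke field $M_f$ and abelian variety $A_f$. For a prime $\lambda\mid p$ of $M_f$, put $L=M_{f,\lambda}$. Let $\rho$ be the representation of $G_\Q$ on the rational $\lambda$-adic Tate module $V$ of $A_f$, and $\bar\rho$ its semisimplified reduction. The theorem of Gross, Zagier, and Kolyvagin \cite{GZ,Ko,KL} states that for $r\le 1$,
\begin{equation}\tag{GZK}
\ord_{s=1}L(f,s)=r\implies
\begin{cases}
\rank_\Z A_f(\Q)=\ord_{s=1}L(A_f,s)=r[M_f:\Q],\\
\#\Sha(A_f)<\infty.
\end{cases}
\end{equation}
The Bloch--Kato Selmer group $H^1_f(\Q,V)$ then has dimension $r$.

Skinner \cite{Sk} proved a converse over an imaginary quadratic field $K$. Writing $L(f,K,s)=L(f,s)L(f\otimes\chi_K,s)$, we reprove it in the following form.

\begin{thm}\label{thmA}
Let $N$ be squarefree, and let $p\ge5$ be unramified in $K$. Assume that
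\begin{itemize}
\item[(a)] $p\nmid N$ and $a_p(f)$ is a $\lambda$-adic unit;
\item[(b)] $\bar\rho$ is irreducible and is ramified at some prime other than $p$;
\item[(c)] $\dim_LH^1_f(K,V)=1$.
\end{itemize}
Then $L(f,K,s)$ has a simple zero at $s=1$, both $\rank_\Z A_f(K)$ and $\ord_{s=1}L(A_f/K,s)$ equal $[M_f:\Q]$, and $\Sha(A_f/K)$ is finite.
\end{thm}

\noindent This contains the main theorem of \cite{Sk}, Theorem B there. That theorem also asks that $2$ and $p$ split in $K$, that the prime in (b) be odd and non-split, and that $H^1_f(K,V)$ inject into the local cohomology above $p$. It has a further condition when $N$ is not prime to the discriminant of $K$.

We obtain Theorem \ref{thmA} by applying the next result to $f$ and to $f\otimes\chi_K$.

\begin{thm}\label{thmB}
Let $N$ be arbitrary and $p\geq5$. Assume that
\begin{itemize}
\item[(ord)] $p\nmid N$ and $a_p(f)$ is a $\lambda$-adic unit;
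\item[(big)] $\bar\rho$ is irreducible and its image has order divisible by $p$.
\end{itemize}
If $r=\dim_LH^1_f(\Q,V)$ is $0$ or $1$, then $\ord_{s=1}L(f,s)=r$.
\end{thm}

The task is to show that a Heegner point on $J_0(N)$ is non-trivial, over an auxiliary field $\CK$ with $\dim_LH^1_f(\CK,V)=1$. Given $n$, we choose an inert prime $q$ that detects a generator of this Selmer group. Changing the local condition at $q$ then leaves a Selmer group modulo $\lambda^n$ whose length is bounded independently of $n$. The supersingular points in characteristic $q$ give a Hecke algebra $R$ of level $Nq$ and a homomorphism $\pi$ from $R$ to the integers of $L$ modulo $\lambda^{n-b}$, with $b$ fixed. They also give an anticyclotomic theta element $\theta\in R[\![\Gamma]\!]$. If the Heegner point is trivial, then $\pi$ kills the constant term of $\theta$.

The newforms $g$ belonging to $R$ have sign $+1$ over $\CK$. For each of them, the work of Skinner and Urban \cite{SU} shows that $g(\theta)$ divides the Fitting ideal of a Selmer group. The difficulty is that $\pi$ need not come from any $g$, and divisibility at every $g$ does not in general imply divisibility over $R$. Here it does. By Vatsal's theorem \cite{Va}, $\theta$ is non-zero modulo the maximal ideal of $R$. So $R[\![\Gamma]\!]/(\theta)$ is a \emph{free} $R$-module, and an element of it that vanishes at every $g$ is zero. Applying $\pi$ shows that the bounded Selmer group has length at least $n-b$, which is impossible for large $n$.

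What is new here is the proof rather than the statements. The closest earlier arguments are those of W.~Zhang \cite{Zh} and Sweeting \cite{Sw}, who also combine \cite{SU} with the level-raising congruences of Bertolini and Darmon \cite{BD99,BD05}. Zhang works modulo $\lambda$, under ramification hypotheses not present in \cite{Sk}. Sweeting removes these by working modulo $\lambda^n$. She raises the level at several primes, builds a patched bipartite Euler system on Shimura curves, and produces a congruent newform by deformation theory and modularity lifting. The division argument lets us do without all of this, and without any comparison of periods or Tamagawa numbers. The use of $\mu=0$ to move a main conjecture along a congruence goes back to \cite{GV,EPW}, and Fitting ideals modulo $p^n$ are used for a related purpose in \cite{Sk2}.

Other proofs go through the $p$-adic logarithm of the Heegner point. Skinner's uses Wan's divisibility from $\mathrm{GU}(3,1)$ and the formulas of Bertolini--Darmon--Prasanna and Brooks. Kim's \cite{Ki}, for elliptic curves, is very brief, but it quotes both the cyclotomic main conjecture, which rests on \cite{SU} and Kato's Euler system, and Perrin-Riou's conjecture, proved in \cite{BDV,BSTW} by means of Beilinson--Flach elements. These elements also underlie \cite{YZ}. The converse for elliptic curves at every prime announced by OpenAI, for which see \cite{BT}, requires for odd $p$ a new congruence argument on a unitary group of signature $(3,1)$.

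Like all of these, our proof depends on a congruence theorem for a unitary group. We quote that of \cite{SU}, and apply it only to forms of sign $+1$ over $\CK$, never to $f$. The passage to sign $-1$ is proved in full below. Besides Vatsal's theorem, it uses classical results of Ihara and Ribet on modular curves. As in \cite{Sk}, the parity theorem and the non-vanishing of quadratic twists serve to choose the auxiliary field.

\section{The proof of Theorem \ref{thmB}}

Throughout this section $p\geq5$, and (ord) and (big) hold. Let $\O$ be the ring of integers of $L$, $\varpi$ a uniformizer, and $k$ the residue field. Frobenius elements are arithmetic, $\epsilon$ is the cyclotomic character, and ${}^\vee$ denotes the Pontryagin dual. Let $\CK$ be an imaginary quadratic field, unrelated to the field in Theorem \ref{thmA}, such that
\begin{gather}
\text{every prime dividing $2pN$ splits in $\CK$,}\tag{heeg}\\
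\dim_LH^1_f(\CK,V)=1.\tag{one}
\end{gather}
Let $\Sigma_0$ be the set of primes that divide $pN$ or ramify in $\CK$.

\subsection{Galois representations}\label{galois}
Let $J=J_0(N)$, let $T$ be the image of $T_pJ\otimes\O$ in $V$, and put $W_m=T/\varpi^mT\cong(V/T)[\varpi^m]$. We recall some standard facts.

The determinant of $\rho$ is $\epsilon$, so $T\cong\Hom(T,\O(1))$. By local-global compatibility \cite{Ca1}, the conductor of $\rho$ is $N$, and $H^1(\CK_v,V)=0$ for $v\nmid p$. The same statements hold for any weight two newform of trivial character.

For $v\mid p$ there is an exact sequence $0\to T^+\to T\to T^-\to0$ of $G_{\CK_v}$-modules, with $T^-$ free of rank one and unramified. Frobenius acts on $T^-$ by the unit root $\alpha$ of $x^2-a_p(f)x+p$, and $\alpha\neq1$ by the Weil bound. Moreover, $H^1_f(\CK_v,V)$ is the kernel of $H^1(\CK_v,V)\to H^1(\CK_v,V^-)$. Fix $\tau$ in the inertia group at $p$ with $\epsilon(\tau)=2$. Then $\rho(\tau)$ has eigenvalues $1$ and $2$, and $T^+=(\tau-1)T$.

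Being odd, $\bar\rho$ is absolutely irreducible. By (big) and Dickson's classification, its image contains a conjugate of $\SL_2(\F_p)$. If $\bar\rho(\sigma)=-1$ then $\rho(\sigma)^{p^j}\to-1$, so $-1\in\rho(G_\Q)$. Finally, $\CK$ is ramified at a prime where $\rho$ is not. Hence $\rho(G_\CK)=\rho(G_\Q\setminus G_\CK)=\rho(G_\Q)$.

\subsection{The Heegner class $\kappa$}\label{heegner}
Choose an ideal $\grn$ with $\O_\CK/\grn\cong\Z/N\Z$. Let $\O_j$ be the order of conductor $p^j$ in $\CK$, and $H_j$ its ring class field. The isogeny $\C/\O_j\to\C/(\grn\cap\O_j)^{-1}$ defines a point $x_j\in X_0(N)(H_j)$. Put $\Delta=\mathrm{Tr}_{H_0/\CK}\,x_0$. Since $\O_\CK^\times=\{\pm1\}$, the usual relations between these divisors read
\begin{equation}\label{norm}
\mathrm{Tr}_{H_{j+1}/H_j}\,x_{j+1}=T_px_j-x_{j-1}\quad(j\ge1),\qquad
\mathrm{Tr}_{H_1/\CK}\,x_1=(T_p-2)\Delta .
\end{equation}

As $\bar\rho$ is irreducible, there is a prime $\ell_0\nmid pN$ with $a_{\ell_0}(f)-\ell_0-1\in\O^\times$. The operator $\eta=T_{\ell_0}-\ell_0-1$ takes divisors to divisors of degree zero. Let $\kappa\in H^1(\CK,T)$ be the Kummer image of $[\eta\Delta]\in J(\CK)$. The group $H^1(\CK,T)$ is torsion-free, so if $\kappa\neq0$ then the $f$-component of the Heegner point is non-zero. The Gross--Zagier formula \cite[Thm.~I.6.3]{GZ} therefore gives
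\begin{equation}\label{gz}
\kappa\ne0\implies\ord_{s=1}L(f,\CK,s)=1.
\end{equation}

\subsection{An auxiliary prime and a small Selmer group}
Following \cite{BD05}, with a slight specialization, call a prime $q\notin\Sigma_0\cup\{\ell_0\}$ \emph{$n$-admissible} if it is inert in $\CK$ and its Frobenius $\Fr_q$ acts on $W_n$ as a conjugate of $\pm\rho(\tau)$. Then $q\equiv2\bmod\varpi^n$, and the eigenvalues $1$ and $q^2$ of $\Fr_q^2$ are distinct modulo $\varpi$. For $m\le n$ we thus have $W_m\cong\O/\varpi^m\oplus\O/\varpi^m(1)$ over $\CK_q$, and
\begin{equation}\label{split}
H^1(\CK_q,W_m)=H^1(\CK_q,\O/\varpi^m)\oplus H^1(\CK_q,\O/\varpi^m(1)).
\end{equation}
Both summands are free of rank one over $\O/\varpi^m$. The first is the group of unramified classes, and Tate duality pairs it perfectly with the second.

Put $\Sigma=\Sigma_0\cup\{q\}$. Let $Z(q,m)$ be the module of $c\in H^1(G_{\CK,\Sigma},W_m)$ such that
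\begin{itemize}
\item $(\alpha-1)^2c$ maps to zero in $H^1(\CK_v,T^-/\varpi^m)$ for each $v\mid p$;
\item $\res_qc$ lies in the second summand of \eqref{split}.
\end{itemize}

\begin{prop}\label{upper}
There is a constant $C$ with the following property. For every $n$ there is an $n$-admissible prime $q$ such that $Z(q,m)$ has length at most $C$ for all $m\le n$.
\end{prop}

\begin{proof}
Let $z$ generate $H^1_f(\CK,V)\cap H^1(\CK,T)$. Its reduction $\bar z\in H^1(\CK,W_1)$ is non-zero. We first find $q$ with $\res_q\bar z\neq0$.

By (one), $z$ is an eigenvector for $\Gal(\CK/\Q)$. So $\bar z$ extends to a cocycle of $G_\Q$ with values in $W'=W_1\otimes\nu$, where $\nu$ is $1$ or $\chi_\CK$. Let $F=\CK(W_n)$. The group $\Gal(F/\Q)$ has a central element acting on $W'$ as $-1$, so $H^1(F/\Q,W')=0$. Therefore $\bar z(G_F)$ is a non-zero $G_\Q$-stable subgroup of $W'$, and it spans $W'$ over $k$.

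By \S\ref{galois} there is $\sigma\in G_\Q\setminus G_\CK$ with $\nu(\sigma)\rho(\sigma)=\rho(\tau)$. For $h\in G_F$ we have $\bar z(h\sigma)=\bar z(h)+\bar z(\sigma)$. Replacing $\sigma$ by some $h\sigma$, which does not change its action on $F$, we may assume that $\bar z(\sigma)$ is not on the line $(\sigma-1)W'=(\sigma^2-1)W'$. Neither is $\bar z(\sigma^2)=(1+\sigma)\bar z(\sigma)$. Chebotarev's theorem now gives an $n$-admissible $q$ with $\res_q\bar z\neq0$. As $z$ is unramified at $q$, it generates the first summand of \eqref{split} for every $m\leq n$.

Next we bound the image of $Z(q,m)$ under $\res_q$. Choose $e$, independent of $q$ and $m$, such that $\varpi^ez$ maps to zero in $H^1(\CK_v,T^-)$ for $v\mid p$, and in $H^1(\CK_v,T)$ for the other $v$ above $\Sigma_0$. Let $c\in Z(q,m)$. Since $T^+$ is isotropic, the local Tate pairing of $(\alpha-1)^2c$ with $\varpi^ez$ vanishes at every $v\neq q$. By global reciprocity it vanishes at $q$ too. Hence the cyclic module $\res_qZ(q,m)$ is killed by $\varpi^e(\alpha-1)^2$.

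The kernel of $\res_q$ on $Z(q,m)$ consists of classes unramified at $q$. It therefore embeds in
$$
\mathcal S=\{c\in H^1(G_{\CK,\Sigma_0},V/T):(\alpha-1)^2c\mapsto0\text{ in }H^1(\CK_v,V^-/T^-)\text{ for }v\mid p\}.
$$
This module is cofinitely generated and independent of $q$ and $m$. Its maximal divisible submodule $\mathcal S_{\rm div}$ is the image of $H^1_f(\CK,V)$. So $\mathcal S_{\rm div}[\varpi^m]$ is generated by $z\bmod\varpi^m$, and $\res_q$ maps it injectively into \eqref{split}. The kernel thus embeds in the fixed finite module $\mathcal S/\mathcal S_{\rm div}$.
\end{proof}

\subsection{Raising the level modulo $\varpi^n$}\label{raising}
The following lemma will let us discard oldforms at a cost independent of $n$.

\begin{lem}\label{old}
For each prime $\ell\mid N$ there is $u_\ell\in\Z[G_\Q]$ such that $\tr\,\rho(u_\ell)\ne0$, while $\rho_g(u_\ell)=0$ for every weight two newform $g$ of trivial character whose level has $\ell$-adic valuation less than $a=\ord_\ell N$.
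\end{lem}

\begin{proof}
It is enough to find $u$ killed by these $\rho_g$ but not by $\rho$. Indeed, by absolute irreducibility some $\sigma u$, with $\sigma\in G_\Q$, then has non-zero trace on $V$.

All these representations have determinant one on the inertia group $I_\ell$. So the conductor exponent is at most $1$ exactly when $I_\ell$ acts unipotently. If $a=1$, take $u=\gamma-1$ with $\gamma\in I_\ell$ and $\rho(\gamma)\neq1$. If $a=2$, take $u=(\gamma-1)^2$ with $\gamma\in I_\ell$ and $\rho(\gamma)$ not unipotent.

Suppose $a>2$. For $w>0$, the upper ramification group $I_\ell^w$ acts through a finite subgroup of $\SL_2$, hence either trivially or without non-zero fixed vectors. It thus acts non-trivially exactly when the conductor exponent is at least $2+2w$. Take $u=\gamma-1$ with $\gamma\in I_\ell^{(a-2)/2}$ and $\rho(\gamma)\ne1$.
\end{proof}

Put $b=\ord_\varpi\prod_{\ell\mid N}\tr\,\rho(u_\ell)$. Until \S\ref{finish}, fix $n>b$ and an $n$-admissible prime $q$, and put $m=n-b$.

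Let $S\subset X_0(N)(\F_{q^2})$ be the set of supersingular points, and $Y$ the module of degree zero divisors on $S$ with coefficients in $\O$. A bar denotes reduction at a fixed place of $\overline\Q$ above $q$. Since $q$ is inert, all conjugates of the $x_j$ reduce into $S$. Let $\HH$ be the $\O$-algebra of endomorphisms of $Y$ generated by Frobenius and by the Hecke operators at the primes $\ell\neq q$. We use two classical results.
\begin{itemize}
\item (Ihara \cite{Ih}; see also \cite[\S4]{Co}.) The cokernel of $Y\to J(\F_{q^2})\otimes\O$ is Eisenstein: it is killed by $T_\ell-\ell-1$ for $\ell\nmid Nq$.
\item (Ribet \cite[\S3 and Thm.~5.2(b)]{Ri2}.) $Y$ is the character group of the toric part of $J_0(Nq)$ at $q$, tensored with $\O$. This identifies $\HH$ with the $q$-new quotient of the Hecke algebra of level $Nq$, and Frobenius with $U_q$. If a maximal ideal $\grm_0$ of the integral Hecke algebra has residue characteristic prime to $2Nq$ and irreducible Galois representation, then $J_0(Nq)[\grm_0]$ is one copy of that representation.
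\end{itemize}

\begin{prop}\label{raise}
There are a local quotient $R$ of $\HH$, a surjective $\HH$-linear map $\xi:Y\to R$, and an $\O$-algebra homomorphism $\pi:R\to\O/\varpi^m$ such that
\begin{itemize}
\item[(i)] $R$ embeds in $\prod_g\overline L$ through the eigenvalues of a finite set of newforms $g$ of level exactly $Nq$;
\item[(ii)] $\pi(T_\ell)=a_\ell(f)$ for all $\ell\nmid Nq$;
\item[(iii)] if $\kappa=0$, then $\pi(\xi(\eta\overline\Delta))=0$.
\end{itemize}
\end{prop}

\begin{proof}
Consider the composite
$$
\phi:Y\to J(\F_{q^2})\otimes\O=H^1(\F_{q^2},T_pJ\otimes\O)\twoheadrightarrow H^1(\F_{q^2},W_n)\cong\O/\varpi^n .
$$
It commutes with Frobenius and the Hecke operators. It is onto by Ihara's theorem, because $\eta$ acts on the target as a unit. So $\HH$ acts on the target through a homomorphism $\pi:\HH\to\O/\varpi^n$ satisfying (ii). The Kummer map is compatible with reduction, so $\phi(\eta\overline\Delta)=\res_q\kappa\bmod\varpi^n$.

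Let $\grm$ be the maximal ideal of $\HH$ containing $\ker\pi$. Let $\grm_0$ be its inverse image in the integral Hecke algebra, and $Y_0$ the integral character group. Then $\Hom(Y_0/\grm_0Y_0,\mu_p)$ is a subspace of $J_0(Nq)[\grm_0]$ on which $\Fr_q$ acts as the scalar $qU_q$. Since $\bar\rho(\Fr_q)$ is not scalar, this subspace is at most a line. By Nakayama's lemma the faithful $\HH_\grm$-module $Y_\grm$ is cyclic, hence free of rank one. Choose a basis, and let $\xi:Y\to Y_\grm\cong\HH_\grm$ be the resulting map. Then $\phi$ is a unit multiple of $\pi\circ\xi$, which gives (iii).

It remains to pass to the image $R$ of $\HH_\grm$ in its action on the newforms of level $Nq$. By Chebotarev's theorem, the traces of the $\rho_g$, for all newforms $g$ occurring in $\HH$, assemble into a continuous function $\tr:G_\Q\to\HH$ with $\tr(\Fr_\ell)=T_\ell$ for $\ell\nmid pNq$. By (ii), $\pi\circ\tr=\tr\,\rho\bmod\varpi^n$. The element $t=\prod_{\ell\mid N}\tr(u_\ell)$ acts as zero on all forms that are old at a prime dividing $N$. So $t$ annihilates the kernel of $\HH_\grm\to R$. As $\pi(t)$ has valuation $b$, the reduction of $\pi$ modulo $\varpi^{n-b}$ factors through $R$.
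\end{proof}

The forms $g$ in (i) are ordinary at $p$ and have residual representation $\bar\rho$. We regard them as homomorphisms $g:R\to\O'$, where $\O'$ is the ring of integers of a sufficiently large finite extension $L'$ of $L$.

By Carayol \cite{Ca2}, there is a free $R$-module $\bT$ of rank two with a $G_\Q$-action that specializes to each $\rho_g$, and $\bT\otimes_{R,\pi}\O/\varpi^m\cong W_m$. Put
$$
\bT^-=\bT/(\tau-1)\bT,\qquad \bT^{q}=\bT/(\Fr_q^2-1)\bT .
$$
These are free of rank one, because $\tau$ and $\Fr_q^2$ have the residually distinct eigenvalues $1,2$ and $1,q^2$. The first is an unramified quotient of $\bT$ for the decomposition group at $p$. The second is a quotient on which $G_{\CK_q}$ acts trivially. By (i), these assertions can be checked at each $g$, where they hold because $g$ is ordinary at $p$ and $q$ exactly divides its level.

\subsection{A theta element over $R$}
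Let $\Gamma$ be the Galois group of the anticyclotomic $\Z_p$-extension of $\CK$, and put $\Lambda=\O'[\![\Gamma]\!]$. Let $\beta\in R^\times$ be the unit root of $x^2-T_px+p$. By \eqref{norm}, the elements
$$
\theta_j=\beta^{-j}\sum_{\sigma\in\Gal(H_j/\CK)}\Bigl(\xi(\eta\,\overline{x_j^\sigma})-\beta^{-1}\xi(\eta\,\overline{x_{j-1}^\sigma})\Bigr)\sigma^{-1}\qquad(j\geq1)
$$
are compatible under projection. Let $\theta\in R[\![\Gamma]\!]$ be the image of their limit. Its value at the trivial character is
\begin{equation}\label{const}
\theta(\mathbf 1)=\beta^{-1}\bigl(T_p-2-\beta^{-1}(p-1)\bigr)\xi(\eta\overline\Delta)=(1-\beta^{-1})^2\,\xi(\eta\overline\Delta).
\end{equation}

Deuring's correspondence identifies $S$ with the class set of an Eichler order of level $N$ in the definite quaternion algebra of discriminant $q$. It takes the reduced Heegner points to Gross points, compatibly with the action of the ring class groups (see \cite{Co,Va}). The function $x\mapsto g(\xi(\eta x))$ on $S$ has the Hecke eigenvalues of $g$. It is non-zero modulo the maximal ideal of $\O'$, since $\xi$ is onto and $\eta\in R^\times$. Thus $g(\theta)\in\Lambda$ is, up to a unit, the Bertolini--Darmon theta element of $g$ \cite{BD96}. Its square interpolates the values $L(g/\CK,\chi,1)$ for the finite order characters $\chi$ of $\Gamma$ \cite[Thm.~A]{CH}.

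Vatsal's theorem \cite[Thm.~1.1]{Va}, in the form \cite[Thm.~C]{CH}, concerns an ordinary newform whose level is prime to the discriminant of $\CK$ and has as its inert part a product of an odd number of distinct primes. It states that the theta element has $\mu$-invariant zero if the residual representation is absolutely irreducible. Applying it to any one $g$, we find that
\begin{equation}\label{mu}
\text{the image of $\theta$ in $k[\![\Gamma]\!]$ is non-zero.}
\end{equation}

\subsection{Iwasawa theory for the forms $g$}\label{iwasawa}
Fix one of the forms $g$. Let $\I$ be the normal coefficient ring, over $\O'$, of the Hida family of tame level $Nq$ through $g$. Let $\Gamma^+$ be the Galois group of the cyclotomic $\Z_p$-extension of $\CK$, and put $A^+=\I[\![\Gamma^+]\!]$ and $A=A^+[\![\Gamma]\!]$. Specializing at $g$ and at the trivial character of $\Gamma^+$ gives surjections $A^+\to\O'$ and $A\to\Lambda$.

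Let $B$ be a quotient of $A$, of $R[\![\Gamma]\!]$, or of $R[\![\Gamma]\!]\otimes_\O\O'$. In the first case we write $\bT$ and $\bT^-$ for Hida's representation and its unramified quotient at $p$. Let $\Psi:G_\CK\to B^\times$ be the tautological character. Put $W(B)=\bT\otimes B^\vee(\Psi^{-1})$, define $W^-(B)$ in the same way from $\bT^-$, and set
$$
\Sel(B)=\ker\Bigl\{H^1(G_{\CK,\Sigma},W(B))\to\prod_{v\mid p}H^1(I_v,W^-(B))\Bigr\},\qquad X(B)=\Sel(B)^\vee .
$$
The two meanings of $W(\Lambda)$ agree, since the stable lattices in $\rho_g$ are homothetic. For any ideal $\gra\subset B$ we have $W(B/\gra)=W(B)[\gra]$. Since $\bar\rho|_{G_\CK}$ is irreducible, no subquotient of a power of $W(B)$ has non-zero invariants, and so
\begin{equation}\label{control}
H^1(G_{\CK,\Sigma},W(B/\gra))=H^1(G_{\CK,\Sigma},W(B))[\gra].
\end{equation}
In particular $X(B)$ is finitely generated over $B$.

Skinner and Urban construct a $\Sigma$-imprimitive $p$-adic $L$-function $\CL\in A$. Their standing hypotheses are met: $p$ is odd and splits in $\CK$, the tame level is prime to the discriminant, the character is trivial, and the residual representation is irreducible and $p$-distinguished. We quote the following.

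\begin{prop}[\cite{SU}]\label{SU}\
\begin{itemize}
\item[(i)] If $P$ is a height one prime of $A$ that is not extended from $A^+$, then $\mathrm{length}_{A_P}X(A)_P\geq\ord_P\CL$.
\item[(ii)] Up to a unit of $\Lambda[1/p]$, the image of $\CL$ in $\Lambda$ is $g(\theta)^2$ times the Euler factors at the places above $\Sigma\setminus\{p\}$.
\end{itemize}
\end{prop}

\noindent Part (i) is \cite[Thm.~7.7 and Prop.~13.6(1)]{SU}.\footnote{The set $\Sigma$ may be enlarged there. This is harmless: adding a prime multiplies $\CL$ by its Euler factors, and multiplies the characteristic ideal of $X(A)$ by a divisor of them.} It requires no ramification of $\bar\rho$ at $q$. That hypothesis enters \cite{SU} only afterwards, to deal with the primes excluded in (i); see also \cite[\S8.1]{Sw} and \cite[\S1.2]{YZ}. Part (ii) is the comparison of interpolation formulas in \cite[\S12.3.5]{SU}. The ratio of periods is a non-zero constant, whose value we do not need.

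The next lemma is essentially \cite[Thm.~8.1.1]{Sw}. We include the deduction.

\begin{lem}\label{pointwise}
$\Fitt_\Lambda X(\Lambda)\subset g(\theta)\Lambda[1/p]$.
\end{lem}

\begin{proof}
The Euler factors in Proposition \ref{SU}(ii) do not vanish at the trivial character. So by \eqref{mu} the image of $\CL$ in $\Lambda$ is a non-zero multiple of $g(\theta)$. If a height one prime $P^+A$ contains $\CL$, it follows that $P^+$ is not contained in the kernel of $A^+\to\O'$. There are only finitely many such primes, and $A$ is normal. Proposition \ref{SU}(i) therefore gives $h\in A^+$, with non-zero image in $\O'$, such that $h\cdot\Fitt_AX(A)\subset\CL A$.

Fitting ideals commute with base change, so it suffices to prove $X(A)\otimes_A\Lambda=X(\Lambda)$. By \eqref{control}, this follows if $H^1(I_v,W^-(\Lambda))\to H^1(I_v,W^-(A))$ is injective for $v\mid p$. The group $I_v$ acts on $W^-(A)$ through its image in $\Gamma^+\times\Gamma$. This image is procyclic, with a generator $\gamma_v$ that is non-trivial in $\Gamma$. The kernel in question is inflated from this image, so it lies in $W^-(\Lambda)/(\gamma_v-1)W^-(\Lambda)$. This quotient is zero because $\Lambda$ is a domain.
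\end{proof}

\subsection{Division over $R$}
The prime $q$ splits completely in the anticyclotomic extension. So for a quotient $B$ of $R[\![\Gamma]\!]$ or of $R[\![\Gamma]\!]\otimes\O'$, the group $G_{\CK_q}$ acts trivially on $W^q(B)=\bT^q\otimes B^\vee(\Psi^{-1})$. Put
$$
\Sel_q(B)=\ker\{\Sel(B)\to H^1(\CK_q,W^q(B))\},\qquad X_q(B)=\Sel_q(B)^\vee,
$$
and write $X_q=X_q(R[\![\Gamma]\!])$.

\begin{prop}\label{division}
$\Fitt_{R[\![\Gamma]\!]}X_q\subset(\theta)$.
\end{prop}

\begin{proof}
Let $s$ belong to the Fitting ideal, and fix $g$. By \eqref{control}, $X_q(\Lambda)$ is a quotient of $X_q\otimes_{R,g}\O'$. Hence $g(s)\in\Fitt_\Lambda X_q(\Lambda)$. As a $G_{\CK_q}$-module, $W(\Lambda)$ is a direct sum of copies of $\bT\otimes_{R,g}L'/\O'$. The $H^1$ of the latter is finite, by \S\ref{galois} applied to $g$. So a power of $p$ kills $H^1(\CK_q,W(\Lambda))$, and $X_q(\Lambda)[1/p]=X(\Lambda)[1/p]$. Lemma \ref{pointwise} now gives $g(s)\in g(\theta)\Lambda[1/p]$.

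By \eqref{mu} and Weierstrass division over the complete local ring $R$, the module $Q=R[\![\Gamma]\!]/(\theta)$ is free of finite rank over $R$. Since $R$ embeds in $\prod_gL'$, we obtain an injection
$$
Q\hookrightarrow\prod_gQ\otimes_{R,g}L'=\prod_g\Lambda[1/p]/(g(\theta)).
$$
The image of $s$ on the right is zero, so $s\in(\theta)$.
\end{proof}

\begin{prop}\label{lower}
If $\kappa=0$, then $Z(q,m)$ has length at least $m$.
\end{prop}

\begin{proof}
Let $\gra$ be the kernel of the map $R[\![\Gamma]\!]\to\O/\varpi^m$ given by $\pi$ and the trivial character. By \eqref{const} and Proposition \ref{raise}(iii), $\theta\in\gra$. By Proposition \ref{division}, the $\O/\varpi^m$-module $X_q/\gra X_q$ has Fitting ideal zero, so its length is at least $m$. Its dual is $\Sel_q(R[\![\Gamma]\!])[\gra]$, which \eqref{control} identifies with a submodule of $H^1(G_{\CK,\Sigma},W_m)$. We check that each class $c$ in this submodule lies in $Z(q,m)$.

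At $q$, the action on $W^q(R[\![\Gamma]\!])$ is trivial, so passing to the $\gra$-torsion submodule is injective on $H^1$. Hence the first component of $\res_qc$ in \eqref{split} is zero.

At $v\mid p$, let $c^-$ be the image of $c$ in $H^1(\CK_v,T^-/\varpi^m)$. Its restriction to $I_v$ is a homomorphism satisfying $c^-(\Fr_v\,\sigma\,\Fr_v^{-1})=\alpha\,c^-(\sigma)$. By the Selmer condition it also has the form $\sigma\mapsto(\Psi^{-1}(\sigma)-1)w$ for some $w\in W^-(R[\![\Gamma]\!])$, and so is invariant under conjugation. Thus $(\alpha-1)c^-$ is unramified. The unramified classes form the module $T^-/(\varpi^m,\alpha-1)$, so $(\alpha-1)^2c^-=0$.
\end{proof}

\subsection{End of the proof of Theorem \ref{thmB}}\label{finish}
Take $n>b+C$, and take $q$ as in Proposition \ref{upper}. Then $Z(q,n-b)$ has length at most $C<n-b$, so $\kappa\neq0$ by Proposition \ref{lower}. In view of \eqref{gz}, we have shown that (heeg) and (one) imply $\ord_{s=1}L(f,\CK,s)=1$.

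Now let $r=\dim_LH^1_f(\Q,V)\le1$. By Nekov\'a\v r's parity theorem for ordinary forms \cite[Thm.~12.2.3]{Ne}, the sign of the functional equation of $f$ is $(-1)^r$. Bump, Friedberg, and Hoffstein \cite{BFH} then provide an imaginary quadratic field $\CK$ satisfying (heeg) with $\ord_{s=1}L(f\otimes\chi_\CK,s)=1-r$. By (GZK), the second summand in
\begin{equation}\label{decomp}
H^1_f(\CK,V)=H^1_f(\Q,V)\oplus H^1_f(\Q,V\otimes\chi_\CK)
\end{equation}
has dimension $1-r$. So (one) holds, $L(f,\CK,s)$ has a simple zero at $s=1$, and $\ord_{s=1}L(f,s)=r$. \qed

\begin{rmk} We record where the hypotheses were used.
\begin{itemize}
\item[(i)] The bound $p\ge5$ ensures that $q^2\not\equiv1\bmod p$.
\item[(ii)] Hypothesis (ord) is needed for $\tau$, for $\theta$, and for the appeals to \cite{SU} and \cite{Ne}.
\item[(iii)] Beyond irreducibility, (big) serves only to put $-1$ in the image of $\rho$.
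\item[(iv)] The Selmer class is detected at $q$, which we are free to choose, and not at $p$. This is why no injectivity hypothesis appears.
\item[(v)] Tamagawa factors, the finite part of the Selmer group, congruences with oldforms, and the possibility that $\alpha\equiv1$ affect only the constants $b$ and $C$. This is why one auxiliary prime is enough.
\end{itemize}
\end{rmk}

\section{Theorem \ref{thmB} implies Theorem \ref{thmA}}

Let $f$, $\lambda$, and $K$ be as in Theorem \ref{thmA}, and let $\ell\ne p$ be a prime at which $\bar\rho$ is ramified. Then $\ell$ exactly divides $N$, so $I_\ell$ acts unipotently, and some $\bar\rho(\gamma)$ has order $p$. The image of $\gamma^2$ under $\bar\rho\otimes\chi_K$ also has order $p$. Hence (big) holds both for $f$ and for the newform $f'$ attached to $f\otimes\chi_K$. The form $f'$ has trivial character and Hecke field $M_f$. Since $p$ is unramified in $K$, its level is prime to $p$ and $a_p(f')=\pm a_p(f)$. So (ord) holds for both forms as well.

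By (c) and the decomposition \eqref{decomp} for $K$, the Selmer groups of $f$ and $f'$ over $\Q$ have dimensions $r$ and $r'$ with $r+r'=1$. Theorem \ref{thmB} shows that $L(f,s)$ and $L(f',s)$ vanish to orders $r$ and $r'$ at $s=1$. Hence $\ord_{s=1}L(f,K,s)=1$.

The Weil restriction $\mathrm{Res}_{K/\Q}A_f$ is isogenous to $A_f\times A_{f'}$. Ranks, $L$-functions, and finiteness of the Tate--Shafarevich group are preserved by isogeny and by Weil restriction. The remaining assertions therefore follow from (GZK) for $f$ and $f'$. \qed

\section{A remark on finite Tate--Shafarevich groups}

Theorem \ref{thmB} also yields Theorems A, A$'$, and E of \cite{Sk}, without their local conditions.

\begin{thm}
Suppose $f$ does not have complex multiplication, as is the case when $N$ is squarefree. Let $r\le1$. If $\rank_\Z A_f(\Q)=r[M_f:\Q]$ and $\Sha(A_f)$ is finite, then $\ord_{s=1}L(f,s)=r$.
\end{thm}

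\begin{proof}
The hypotheses give $\dim_LH^1_f(\Q,V)=r$ for every $\lambda$. Condition (big) holds for all but finitely many $\lambda$ \cite[Thm.~2.1]{Ri1}. We find an ordinary one as in \cite[\S3]{Sk}. Suppose $p\ge5$ is prime to $N$ and unramified in $M_f$, and that no $\lambda\mid p$ is ordinary. Then $a_p(f)/p$ is an algebraic integer whose conjugates all have absolute value less than $1$, so it is zero. Such $p$ have density zero \cite[\S7.2]{Se}, so Theorem \ref{thmB} applies for some $\lambda$.
\end{proof}

\end{document}
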